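\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\GS}{\mathcal{G}_\Sigma}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[The order of graphs embedded in surfaces]{A short proof of the degree--diameter bound for graphs embedded in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph of maximum degree $\Delta\ge3$ and diameter $k\ge2$ can have about $(\Delta-1)^k$ vertices. Nevo, Pineda-Villavicencio and Wood showed that if the graph embeds in a surface of Euler genus $g$ and $\Delta$ is large, then it has at most $c(g+1)(\Delta-1)^{\floor{k/2}}$ vertices for even $k$, and at most $c(g^{3/2}+1)(\Delta-1)^{\floor{k/2}}$ for odd $k$. We give a one-page proof of the stronger bound
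\[(28\sqrt g+88)(\Delta-1)^{\floor{k/2}},\]
for all $\Delta\ge3$ and both parities of $k$ at once. It uses only the triangle inequality, Euler's formula and a union bound. A variant shows that for even $k$ and $\Delta>g$ the coefficient can be replaced by an absolute constant. Together these bounds prove a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The degree--diameter problem is to determine how large a graph of maximum degree $\Delta\ge3$ and diameter $k\ge2$ can be. Counting vertices by their distance from a fixed vertex gives the \emph{Moore bound}
\[M(\Delta,k):=1+\Delta+\Delta(\Delta-1)+\dots+\Delta(\Delta-1)^{k-1}.\]
Cames van Batenburg and Korsky \cite{CK26} recently showed that this is asymptotically attained for each fixed $k$. The survey \cite{MS05} covers the earlier history.

Sparse graphs are much smaller. Write $N(\Delta,k,\mathcal C)$ for the largest order of such a graph in a class $\mathcal C$. For the class $\mathcal P$ of planar graphs, Fellows, Hell and Seyffarth \cite{FHS95} obtained $N(\Delta,k,\mathcal P)\le ck\Delta^{\floor{k/2}}$, and Tishchenko \cite{Tis12} found the asymptotic value $(\frac32+o(1))(\Delta-1)^{k/2}$ for even $k$.

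Now let $\GS$ be the class of graphs that embed in a surface\footnote{Surfaces are compact, connected and without boundary. A handle contributes 2 to the Euler genus and a cross-cap contributes 1.} $\Sigma$ of Euler genus $g$. Knor and \v{S}ir\'a\v{n} \cite{KS97} settled the case $k=2$ for large $\Delta$. \v{S}iagiov\'a and Simanjuntak \cite{SS04} proved $N(\Delta,k,\GS)\le c(g+1)k(\Delta-1)^{\floor{k/2}}$ for every $k$. The factor $k$ was removed by Nevo, Pineda-Villavicencio and Wood.

\begin{thm}[{\cite[Thm.~1]{NPW16}}]\label{thm:NPW}
For some absolute constant $c$ and every surface $\Sigma$ of Euler genus $g$,
\[N(\Delta,k,\GS)\le\begin{cases}
c(g+1)(\Delta-1)^{\floor{k/2}}&\text{if $k$ is even and $\Delta\ge c(g^{2/3}+1)k$,}\\
c(g^{3/2}+1)(\Delta-1)^{\floor{k/2}}&\text{if $k$ is odd and $\Delta\ge 2k+1$.}
\end{cases}\]
\end{thm}

The main purpose of this paper is to give a short proof of Theorem~\ref{thm:NPW}, in the following stronger form.

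\begin{thm}\label{thm:main}
For every surface $\Sigma$ of Euler genus $g$ and all $\Delta\ge3$ and $k\ge2$,
\[N(\Delta,k,\GS)\le(28\sqrt g+88)(\Delta-1)^{\floor{k/2}}.\]
\end{thm}

Since $\sqrt g\le g\le g^{3/2}$ for every integer $g\ge0$, this gives Theorem~\ref{thm:NPW} with $c=88$. A small change to the proof does better when the diameter is even.

\begin{thm}\label{thm:even}
For every surface $\Sigma$ of Euler genus $g$, all $\Delta\ge3$ and all even $k\ge2$,
\[N(\Delta,k,\GS)\le\Big(32\sqrt{\tfrac{g}{\Delta-1}}+81\Big)(\Delta-1)^{k/2}.\]
\end{thm}

It was conjectured in \cite[Conj.~7]{NPW16} that, for $\Delta$ large in terms of $g$ and $k$, the coefficient of $(\Delta-1)^{\floor{k/2}}$ is $O(\sqrt g+1)$ for odd $k$ and $O(1)$ for even $k$. Theorems~\ref{thm:main} and~\ref{thm:even} confirm both parts, the second as soon as $\Delta>g$.

We now turn to lower bounds. For odd $k$ and large $\Delta$, attaching trees to a largest complete graph in $\Sigma$ shows that Theorem~\ref{thm:main} is tight up to a constant factor \cite[Sec.~1]{NPW16}. For even $k=2r\ge4$ and $4\Delta\le g\le\Delta^3/4$, so is Theorem~\ref{thm:even}, as we show by adapting a construction of Pineda-Villavicencio and Wood \cite[Prop.~13]{PW15}. Put $q:=\floor{\sqrt{g/\Delta}}$, so that $2\le q\le\Delta/2$. Take a \emph{hub} for each 2-subset of $\{1,\dots,q\}$. For each $i\in\{1,\dots,q\}$ take $\floor{\Delta/2}$ \emph{roots}, each adjacent to the $q-1$ hubs containing $i$. From each root grow a tree with all leaves at depth $r-1$, so that every non-leaf vertex has degree $\Delta$ in the whole graph. Any two roots have a common neighbour, and each hub is within distance 3 of each root. Thus the graph has diameter $k$ and maximum degree $\Delta$. Fewer than $g/2$ edges meet the hubs, and the other edges form a forest. So the graph embeds in a sphere with fewer than $g/2$ handles, and hence in $\Sigma$. Counting leaves gives
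\[N(\Delta,k,\GS)\ge q\floor{\Delta/2}(\Delta-q+1)(\Delta-1)^{r-2}\ge\tfrac18\sqrt{g/\Delta}\,(\Delta-1)^{k/2}.\]

The original proof of Theorem~\ref{thm:NPW} develops a many-part separator theorem for surfaces and then studies, separately for each parity of $k$, how the parts meet. A second route starts from the work of Chepoi, Estellon and Vax\`es \cite{CEV07} on covering planar graphs by balls. The closest result to ours is due to Bousquet et al.\ \cite[Thm.~4]{BCE21}: if every minor of $G$ has average degree at most $d$, where $d\ge 1$, then the fractional packing number of any family of balls in $G$ is at most $\mathrm{e}d$ times its packing number. For even $k$ the balls of radius $k/2$ pairwise intersect, and weighting them equally gives $|V(G)|\le\mathrm{e}d\,M(\Delta,k/2)$. For odd $k$ one first subdivides every edge. Since $d=O(\sqrt g+1)$ in $\GS$, their theorem implies Theorem~\ref{thm:main} up to the constants, although we have not seen this consequence recorded. It does not give Theorem~\ref{thm:even}. Their proof turns a linear program into a multiset of balls, samples from it, builds a minor from lexicographically least paths to median vertices, treats repeated balls separately, and ends with Tur\'an's theorem.

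Our proof keeps only the sampling step. That idea is not ours: it is the method of Clarkson and Shor \cite{CS89} and of the probabilistic proof of the crossing lemma. Our minor is obtained by contracting Voronoi cells, which is also a known device; see Browne and Chang \cite{BC26}. In particular, Zhou, Cao and Zhang \cite[Sec.~4.1]{ZCZ26} show that two sites have adjacent cells if some ball contains them and no other site. Lemma~\ref{lem:cells} below is a version of their observation. What we add is the direct count, centred at an edge so that parity plays no role, and the use of an unbalanced sample with biased ties to prove Theorem~\ref{thm:even}.

All graphs are finite and simple. Section~\ref{sec:cells} proves the lemma on Voronoi cells, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. These two sections are the whole proof of Theorem~\ref{thm:NPW}. Section~\ref{sec:even} proves Theorem~\ref{thm:even}, and Section~\ref{sec:conclusion} mentions an extension and an open problem.

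\section{Voronoi cells in graphs}\label{sec:cells}

Let $G$ be a connected graph and let $S=(x_1,\dots,x_t)$ be a list of distinct vertices, called \emph{sites}. Each vertex $w$ ranks the sites by their distance from $w$, nearest first, with ties going to the site listed earlier. We say that $w$ \emph{prefers} $x$ to $u$ if it ranks $x$ before $u$. The \emph{cell} of a site is the set of vertices that rank it first. The cells partition $V(G)$, and each site lies in its own cell. Let $G_S$ be the graph on the sites in which two sites are adjacent if an edge of $G$ joins their cells.

\begin{lem}\label{lem:cells}
The graph $G_S$ is a minor of $G$. Moreover, let $u$ and $v$ be distinct sites that are not adjacent in $G_S$, and let $ab$ be an edge of a shortest $uv$-path $P$, with $a$ closer to $u$ than $b$ is. Then there is a site $x\notin\{u,v\}$ such that $a$ prefers $x$ to $u$, or $b$ prefers $x$ to $v$.
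\end{lem}

\begin{proof}
Both statements come from one observation about sites $x$ and $y$.
\begin{itemize}
\item[$(*)$] If $w$ lies on a shortest $zy$-path and $w$ prefers $x$ to $y$, then so does $z$.
\end{itemize}
Indeed,
\[\dist(z,x)\le\dist(z,w)+\dist(w,x)\le\dist(z,w)+\dist(w,y)=\dist(z,y),\]
and equality throughout forces a tie at $w$, in which case $x$ is listed before $y$.

By $(*)$, a shortest path from any vertex in the cell of $y$ to $y$ stays in that cell. So the cells are connected, and contracting them shows that $G_S$ is a minor of $G$.

No edge joins the cells of $u$ and $v$, so some vertex $w$ of $P$ lies in the cell of a third site $x$. This $w$ prefers $x$ to both $u$ and $v$. Apply $(*)$ with $(z,y)=(a,u)$ if $w$ is on the subpath from $u$ to $a$, and with $(z,y)=(b,v)$ otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The only facts we need about surfaces are that $\GS$ is closed under taking minors and the following standard consequence of Euler's formula.

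\begin{lem}[see \cite{MT01}]\label{lem:Euler}
A graph on $t\ge3$ vertices that embeds in a surface of Euler genus $g$ has at most $3(t+g-2)$ edges, and at most $2(t+g-2)$ edges if it is bipartite.
\end{lem}

The plan is to choose the sites at random. Lemma~\ref{lem:Euler} says that at least half of the pairs of sites are non-adjacent. Lemma~\ref{lem:cells} says that each such pair has a third site near the middle of a shortest path joining them. That is unlikely unless $G$ is small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\GS$ have $n$ vertices, maximum degree $\Delta$ and diameter $k$, and put $r:=\floor{k/2}$. For each ordered pair $(u,v)$ of distinct vertices, fix a shortest $uv$-path. It has at most $k$ edges, so we can fix a \emph{middle edge} $ab$ on it, with $a$ closer to $u$ than $b$ is, such that
\begin{equation}\label{eq:middle}
\dist(u,a)\le r\quad\text{and}\quad\dist(b,v)\le k-1-r\le r.
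\end{equation}
Let $B_j(u,v)$ be the set of vertices within distance $j$ of $a$ or $b$. Since $\Delta\ge3$,
\begin{equation}\label{eq:ball}
|B_j(u,v)|\le2\big(1+(\Delta-1)+\dots+(\Delta-1)^j\big)\le4(\Delta-1)^j.
\end{equation}

Let $t:=\ceil{\sqrt{12g}}+11$. We may assume that $n\ge t$, as otherwise the bound holds. Choose a list $S=(x_1,\dots,x_t)$ of distinct vertices uniformly at random. We have $t^2-13t+24\ge(t-11)^2\ge12g$, which rearranges to $3(t+g-2)\le\frac12\binom t2$. Since $G_S\in\GS$, Lemma~\ref{lem:Euler} shows that at least half of the pairs of sites are non-adjacent in $G_S$, whatever the outcome. Hence, for some $i\ne j$, the sites $x_i$ and $x_j$ are non-adjacent with probability at least $\frac12$.

Condition on $x_i=u$ and $x_j=v$. If $u$ and $v$ are non-adjacent in $G_S$, then by Lemma~\ref{lem:cells} and \eqref{eq:middle} one of the other $t-2$ sites lies in $B_r(u,v)$. Each of these sites is uniformly distributed on $V(G)\setminus\{u,v\}$. So \eqref{eq:ball} and the union bound, averaged over $(u,v)$, give
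\[\frac12\le(t-2)\,\frac{4(\Delta-1)^r}{n-2}.\]
Therefore $n\le8(t-1)(\Delta-1)^r\le(28\sqrt g+88)(\Delta-1)^r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

When $k$ is even, \eqref{eq:middle} has one unit to spare, since $\dist(b,v)\le r-1$. We use it by sampling a few sites that win ties and many sites that lose them.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $G$, $n$, the middle edges and the sets $B_j(u,v)$ be as in Section~\ref{sec:main}, with $k=2r$. Put
\[\lambda:=\Delta-1,\qquad s:=\big\lceil2\sqrt{g/\lambda}\big\rceil+6,\qquad t:=\big\lceil2\sqrt{g\lambda}\big\rceil+8.\]
We may assume that $n\ge s+t$, as otherwise the bound holds. Choose a list $S$ of $s+t$ distinct vertices uniformly at random. Call its first $s$ sites \emph{early} and the other $t$ sites \emph{late}.

We have $(s-4)(t-4)\ge4g+8$, which rearranges to $2(s+t+g-2)\le\frac12st$. By the bipartite case of Lemma~\ref{lem:Euler}, at least half of the $st$ early--late pairs are non-adjacent in $G_S$. Hence, for some $i\le s<j$, the sites $x_i$ and $x_j$ are non-adjacent with probability at least $\frac12$.

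Condition on $x_i=u$ and $x_j=v$, and let $ab$ be the middle edge of $(u,v)$. Suppose that $u$ and $v$ are non-adjacent in $G_S$, and let $x$ be the site given by Lemma~\ref{lem:cells}. As before, $x\in B_r(u,v)$. We claim that $x\in B_{r-1}(u,v)$ if $x$ is late. If $b$ prefers $x$ to $v$, then $\dist(b,x)\le\dist(b,v)\le r-1$. If $a$ prefers $x$ to $u$, then $\dist(a,x)<\dist(a,u)\le r$, because the early site $u$ would win a tie. This proves the claim.

So either one of the other $s-1$ early sites lies in $B_r(u,v)$, or one of the other $t-1$ late sites lies in $B_{r-1}(u,v)$. Now \eqref{eq:ball} and the union bound give
\[\frac12\le\frac{4(s-1)\lambda^r+4(t-1)\lambda^{r-1}}{n-2}.\]
Since $s-1\le2\sqrt{g/\lambda}+6$, $\,t-1\le2\sqrt{g\lambda}+8$ and $\lambda\ge2$, we conclude that
\[n\le2+8\big(4\sqrt{g/\lambda}+6+8/\lambda\big)\lambda^r\le\big(32\sqrt{g/\lambda}+81\big)\lambda^r.\qedhere\]
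\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The surface entered the proof of Theorem~\ref{thm:main} only through the number of edges of $G_S$. If every minor of $G$ has average degree at most $d$, where $d\ge1$, then the same proof with $t:=\ceil{2d}+1$ gives
\[|V(G)|\le8\ceil{2d}(\Delta-1)^{\floor{k/2}}.\]
Graphs with no $K_h$ minor have average degree $O(h\sqrt{\log h})$ \cite{Kos84,Tho84}, so their order is $O\big(h\sqrt{\log h}\,(\Delta-1)^{\floor{k/2}}\big)$. This answers a question raised in \cite[Sec.~5]{PW15}, and it can also be deduced from \cite[Thm.~4]{BCE21} as in the introduction.

We have not tried to optimise the constants. For planar graphs and $\Delta\to\infty$, the best coefficient of $(\Delta-1)^{\floor{k/2}}$ is $\frac32$ for even $k$ \cite{Tis12} and $\frac92$ for $k=3$ \cite{DDG25}. For even $k$, Theorem~\ref{thm:even} shows that the corresponding coefficient is bounded over all surfaces. Is it always $\frac32$?

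\end{document}
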